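\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Conjugation and cone attachments]
  {Conjugation of loops and the homotopy theory of cone attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Beben and Theriault's theorem on how attaching a cone
changes the homotopy fibre of a map that has a section after looping. A single
homotopy produces both the cofibration in that theorem and its description by
Whitehead products. Their loop space decompositions for certain cell attachments,
which apply to highly connected Poincar\'{e} Duality complexes, are then deduced.
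\end{abstract}

\maketitle

\section{Introduction}

Mapping cones and homotopy fibres rarely interact well, and so it is hard to say
what becomes of a loop space when a cell is attached. Rationally there is a good
answer for inert attachments~\cite{HaL}. Integrally, the main tool is the fact that
a fibration over a pushout is again a pushout, which goes back to Dold and
Lashof~\cite{DL} and takes its general form in Mather's Cube Lemma~\cite{M}. The
difficulty lies in identifying the gluing map.

Beben and Theriault~\cite[Theorems 3.3 and 3.4]{BT2} overcame this in the following
situation. Let $f\colon A\to Y$ be a map, let $h\colon Y\to Z$ extend over
$Y\cup_{f}CA$, and let $E$ and $E'$ be the homotopy fibres of $h$ and of its
extension. If $\Omega h$ has a right homotopy inverse $s$, then there is a homotopy
cofibration
\[\Omega Z\ltimes A\longrightarrow E\longrightarrow E'.\]
If $A$ is a suspension, then the resulting map $\Omega Z\ltimes A\to Y$ is the wedge
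sum of $f$ and the Whitehead product $[\gamma,f]$, where $\gamma$ is adjoint to $s$.
From this they derived their results on cell attachments and Poincar\'{e} Duality
complexes~\cite[Theorems 4.1 and 5.1]{BT2}. Many further applications have followed;
see, for instance,~\cite{H,T}.

The original proof compares the action of $\Omega Z$ on $E$ with the fibre of the
pinch map $Y\vee E\to Y$, by means of relative Whitehead products in the tradition of
Gray and Neisendorfer. It then analyzes that fibre using Ganea's theorem and a
calculation in loop space homology. The shortest proof known to us is due to
Kishimoto and Minowa~\cite{KM}. It dispenses with relative Whitehead products and
homology, but it still passes through the action and the wedge $Y\vee E$. These are
compared by rigidifying diagrams with mapping cylinders, and the Whitehead product is
then extracted from a join by further pushout arguments.

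The proof given here needs no action, no auxiliary wedge and no join. As in both
earlier proofs, the cofibration comes from deforming a gluing map
$\Omega Z\times A\to E$ until it is constant on $\Omega Z$. The new point is that this
deformation already identifies the map. Seen in $Y$, it drags the basepoint of $f$
around the loops given by $s$. Dragging the basepoint of a loop conjugates it, so if
$\tilde{f}$ is the adjoint of $f$ then the map we want is adjoint to
\[s\tilde{f}s^{-1}=(s\tilde{f}s^{-1}\tilde{f}^{-1})\cdot\tilde{f},\]
and the commutator is the adjoint of $[\gamma,f]$ by definition.

This observation is recorded in Section~\ref{sec:conj}, and Beben and Theriault's
theorem is proved in Section~\ref{sec:cone} as Theorem~\ref{main}. Beyond elementary
properties of fibrations and cofibrations, only the Cube Lemma is used. In
Section~\ref{sec:cell} their two theorems on cell attachments are proved together as
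Theorem~\ref{cell}. There a loop space calculation that~\cite{BT2} takes
from~\cite{BT1} is replaced by showing that a certain homotopy pullback is
contractible. Two hypotheses that are tacit in the applications in~\cite{BT2} are made
explicit, and shown to be needed, in Remarks~\ref{knot} and~\ref{hyp}.

\section{Conjugation and Whitehead products}
\label{sec:conj}

This section shows how to recognize a Whitehead product from the way a homotopy moves
the basepoint. Spaces are compactly generated, well-pointed and of the homotopy type
of $CW$-complexes. Maps and homotopies are pointed, and cones and suspensions are
reduced. The map out of a wedge with components $a$ and $b$ is written $a\perp b$. The
\emph{half-smash} is $W\ltimes A=(W\times A)/(W\times\ast)=W_{+}\wedge A$, so that
\[W\ltimes CA=C(W\ltimes A)\qquad\mbox{and}\qquad
  W\ltimes\Sigma B=\Sigma(W\ltimes B).\]

Let $\gamma\colon\Sigma W\to Y$ and $f\colon\Sigma B\to Y$ have adjoints
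$s\colon W\to\Omega Y$ and $\tilde{f}\colon B\to\Omega Y$. Use the projections to
regard $s$ and $\tilde{f}$ as elements of the group $[W\times B,\Omega Y]$. As
in~\cite{BT2}, the \emph{Whitehead product} $[\gamma,f]\colon\Sigma W\wedge B\to Y$ is
the adjoint of the unique class $W\wedge B\to\Omega Y$ that pulls back to
$s\tilde{f}s^{-1}\tilde{f}^{-1}$ on $W\times B$.

We recall a standard splitting.

\begin{lemma}
\label{split}
Let $L\hookrightarrow K$ be a cofibration with a retraction $r\colon K\to L$, and let
$c\colon K\to K/L$ be the quotient map. Then
$(\Sigma c)^{\ast}\colon[\Sigma(K/L),Y]\to[\Sigma K,Y]$ is injective for every $Y$,
and the sum $\Sigma c+\Sigma r\colon\Sigma K\to\Sigma(K/L)\vee\Sigma L$ is a homotopy
equivalence.
\end{lemma}

\begin{proof}
Because of $r$, the Puppe sequence gives a split exact sequence of groups
\[1\longrightarrow[\Sigma(K/L),Y]\longrightarrow[\Sigma K,Y]\longrightarrow
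  [\Sigma L,Y]\longrightarrow 1.\]
So each element of $[\Sigma K,Y]$ is uniquely of the form
$a\circ\Sigma c+b\circ\Sigma r$. That is, $\Sigma c+\Sigma r$ induces a bijection on
$[-,Y]$ for every $Y$.
\end{proof}

Taking $K=W\ltimes B$ and $L=B$, with $r$ the projection, gives a homotopy equivalence
\[\epsilon=\Sigma c+\Sigma r\colon
  W\ltimes\Sigma B\longrightarrow(\Sigma W\wedge B)\vee\Sigma B\]
that is natural in $W$ and $B$. The next statement is a version with parameters of the
classical relation between change of basepoint, conjugation and Whitehead products
with elements of $\pi_{1}$; see~\cite[Chapters III and X]{W}.

\begin{proposition}
\label{conj}
Let $G_{t}\colon W\times\Sigma B\to Y$ be a homotopy such that
\[G_{1}(w,a)=f(a)\qquad\mbox{and}\qquad G_{t}(w,\ast)=s(w)(t).\]
Then the map $\phi\colon W\ltimes\Sigma B\to Y$ induced by $G_{0}$ is homotopic to
$([\gamma,f]\perp f)\circ\epsilon$.
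\end{proposition}

\begin{proof}
Let $\tilde{\phi}\colon W\ltimes B\to\Omega Y$ be the adjoint of $\phi$. For
$(w,b)\in W\times B$ consider the square $I\times I\to Y$ given by
$(u,t)\mapsto G_{t}(w,[b,u])$. Its bottom edge is the loop $\tilde{\phi}(w,b)$, its top
edge is $\tilde{f}(b)$, and both vertical edges are $s(w)$. The square depends
continuously on $(w,b)$ and is constant when $(w,b)$ is the basepoint. Pushing the
bottom edge across to the other three shows that, in $[W\times B,\Omega Y]$,
\[\tilde{\phi}=s\tilde{f}s^{-1}=(s\tilde{f}s^{-1}\tilde{f}^{-1})\cdot\tilde{f}.\]
Taking adjoints, $\phi$ and
$[\gamma,f]\circ\Sigma c+f\circ\Sigma r=([\gamma,f]\perp f)\circ\epsilon$ have the same
image under $[\Sigma(W\ltimes B),Y]\to[\Sigma(W\times B),Y]$. This map is injective by
Lemma~\ref{split}, since $W\times\ast$ is a retract of $W\times B$.
\end{proof}

\section{The homotopy fibre after attaching a cone}
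\label{sec:cone}

In this section the main theorem is proved. We use the Cube
Lemma~\cite[Theorem 25]{M} for strictly commutative cubes: if the bottom face is a
homotopy pushout and the four sides are homotopy pullbacks, then the top face is a
homotopy pushout.

Let $f\colon A\to Y$ be a map and put $Y'=Y\cup_{f}CA$. Let $h'\colon Y'\to Z$ be a map
and let $h$ be its restriction to $Y$. The homotopy fibre of $h'$ is
\[E'=\{(y,\omega)\in Y'\times Z^{I}\mid\omega(0)=\ast,\ \omega(1)=h'(y)\}.\]
The projection $p'\colon E'\to Y'$ is a fibration with fibre $\Omega Z$, and its
restriction $p\colon E\to Y$ over $Y$ is the homotopy fibre of $h$.

\begin{theorem}[Beben and Theriault]
\label{main}
Let $s\colon W\to\Omega Y$ be a map such that $\Omega h\circ s$ is a homotopy
equivalence; for example, take $W=\Omega Z$ and $s$ a right homotopy inverse of
$\Omega h$. Let $\gamma=ev\circ\Sigma s\colon\Sigma W\to Y$ be its adjoint. Then:
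\begin{itemize}
\item[(a)] there is a homotopy cofibration
  $W\ltimes A\xrightarrow{\ \theta\ }E\longrightarrow E'$;
\item[(b)] if $A=\Sigma B$, there is a homotopy commutative diagram
  \[\xymatrix@C=4pc{
     W\ltimes\Sigma B\ar[r]^-{\theta}\ar[d]_{\epsilon}^{\simeq} & E\ar[d]^{p} \\
     (\Sigma W\wedge B)\vee\Sigma B\ar[r]^-{[\gamma,f]\perp f} & Y.}\]
\end{itemize}
\end{theorem}

\begin{proof}
Define a homotopy $k_{t}\colon W\to E$ by
\[k_{t}(w)=\bigl(s(w)(t),\ u\mapsto h(s(w)(tu))\bigr).\]
Then $k_{0}$ is constant, and $k_{1}$ is the homotopy equivalence $\Omega h\circ s$
from $W$ to the fibre over the basepoint.

The inclusion $W=W\times\ast\to W\times CA$ is a cofibration and a homotopy
equivalence, and $p'$ is a fibration. So $k_{1}$ extends to a lift
$T_{1}\colon W\times CA\to E'$ of the composite $W\times CA\to CA\to Y'$. We obtain a
commutative cube with top and bottom faces
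\[\xymatrix{
   W\times A\ar[r]^-{T_{1}}\ar[d] & E\ar[d] & & A\ar[r]^-{f}\ar[d] & Y\ar[d] \\
   W\times CA\ar[r]^-{T_{1}} & E' & & CA\ar[r] & Y'}\]
whose vertical maps are the projections, all of which are fibrations. The map $T_{1}$
is a homotopy equivalence on the fibre over the basepoint of $CA$, hence on every
fibre since $CA$ is path-connected. Thus the four sides are homotopy pullbacks, and by
the Cube Lemma the map $E\cup_{T_{1}}(W\times CA)\to E'$ is a homotopy equivalence.
Here the gluing is along $W\times A$.

Extend $k_{t}$ first over $W\times A$ and then over $W\times CA$ to a homotopy of pairs
\[T_{t}\colon(W\times CA,W\times A)\longrightarrow(E',E)\]
ending at $T_{1}$. Then $E\cup_{T_{0}}(W\times CA)\to E'$ is also a homotopy
equivalence, since both adjunction spaces are deformation retracts of
$E\cup_{T}(W\times CA\times I)$, which maps to $E'$. As $T_{0}$ is constant on
$W\times\ast$, it induces a map $\theta\colon W\ltimes A\to E$, and
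\[E\cup_{T_{0}}(W\times CA)=E\cup_{\theta}(W\ltimes CA)=E\cup_{\theta}C(W\ltimes A).\]
This proves~(a).

On $W\times A$ the homotopy $G_{t}=p\circ T_{t}$ satisfies $G_{1}(w,a)=f(a)$ and
$G_{t}(w,\ast)=s(w)(t)$, while $G_{0}$ induces $p\circ\theta$. So~(b) follows from
Proposition~\ref{conj}.
\end{proof}

The homotopy $k_{t}$ is the one written down in~\cite[Section 2]{BT2}, and the pushout
given by $T_{1}$ is common to~\cite{BT2} and~\cite{KM}. The saving comes from keeping
the homotopy~$T_{t}$ and projecting it to $Y$.

The case used in applications is that of~\cite[Proposition 3.5]{BT2}.

\begin{corollary}
\label{special}
Let $A\xrightarrow{f}Y\xrightarrow{h}Z$ be a homotopy cofibration with $A$
simply-connected and $Y$ path-connected. Let $s\colon W\to\Omega Y$ be such that
$\Omega h\circ s$ is a homotopy equivalence. Then $\theta\colon W\ltimes A\to E$ is a
homotopy equivalence. If $A=\Sigma B$, there is a homotopy fibration
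\[(\Sigma W\wedge B)\vee\Sigma B\xrightarrow{\ [\gamma,f]\perp f\ }Y
  \xrightarrow{\ h\ }Z,\]
and the product of $s$ and $\Omega([\gamma,f]\perp f)$ is a homotopy equivalence
\[W\times\Omega((\Sigma W\wedge B)\vee\Sigma B)\longrightarrow\Omega Y.\]
\end{corollary}

\begin{proof}
Take $Z=Y'$ and $h'$ the identity. Then $E'$ is contractible, so $\theta$ is a homology
isomorphism. As $A$ is simply-connected, so is $W\ltimes A$. The pair $(Y',Y)$ is
$2$-connected, so $E$ is simply-connected too. Hence $\theta$ is a homotopy
equivalence, and Theorem~\ref{main}(b) gives the fibration. The last assertion is the
usual splitting of a looped fibration that has a section.
\end{proof}

\begin{remark}
\label{knot}
Theorem~\ref{main} needs no connectivity hypothesis. The corollary does need one,
although simple connectivity is not mentioned in~\cite[Proposition 3.5]{BT2}. If
$f\colon S^{1}\to Y$ is a meridian in the complement of a trefoil knot in $S^{3}$, then
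$Z$ is contractible but $E\simeq Y$ is not homotopy equivalent to a circle.
\end{remark}

\begin{remark}
The maps $\theta$ and $\epsilon$ can be matched with those named in~\cite{BT2}. Let
$\Psi\colon CW\cup_{W}(W\times A)\to E$ be $(w,\tau)\mapsto k_{\tau}(w)$ on the cone and
$T_{1}$ on $W\times A$. The homotopy given by $k_{t\tau}$ and $T_{t}$ shows that $\Psi$
corresponds to $\theta$ when the cone is collapsed. With Moore paths, one choice of
$T_{1}$ is to let $\Omega h\circ s$ act on a pointed lift $CA\to E'$. For that choice,
$\Psi$ is the map defining $\overline{\Gamma}\circ(s\ltimes g)$
in~\cite[Theorem 3.3]{BT2}.

Next take $Y=Z\vee\Sigma B$, with $f$ the inclusion, $h$ the pinch map and $s$ the
looped inclusion of $Z$. The equivalence $e$ of~\cite[Lemma 2.11]{BT2} then satisfies
$p\circ\theta\circ e\simeq[\gamma,f]\perp f\simeq p\circ\theta\circ\epsilon^{-1}$. Here
$p\circ\theta$ is the standard fibre inclusion for the pinch map, so it has a left
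homotopy inverse after looping. As the domain of $e$ is a suspension,
$e\simeq\epsilon^{-1}$.
\end{remark}

\section{The based loops on certain cell attachments}
\label{sec:cell}

In this section Corollary~\ref{special} is applied to recover Theorems 4.1 and 5.1
of~\cite{BT2}. Let $m,n\geq 2$, let $X$ be path-connected, and consider a cofibration
\[S^{m+n-1}\xrightarrow{\ g\ }Y=S^{m}\vee S^{n}\vee\Sigma X\xrightarrow{\ j\ }Y'.\]
Let $\bar{f}\colon\Sigma X\to Y$ be the inclusion, put $f=j\circ\bar{f}$, and let
$q\colon Y'\to D$ be the map to the homotopy cofibre of $f$. Then
$D\simeq(S^{m}\vee S^{n})\cup e^{m+n}$. Write $\alpha\colon S^{m}\to D$ and
$\beta\colon S^{n}\to D$ for the inclusions, and $x\in H^{m}(D;\mathbb{Z})$ and
$y\in H^{n}(D;\mathbb{Z})$ for the dual classes. We assume that
\begin{equation}
\label{cup}
  \mbox{$xy$ generates $H^{m+n}(D;\mathbb{Z})$, and $x^{2}=0$ or $y^{2}=0$.}
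\end{equation}
This covers the hypothesis $H^{\ast}(D)\cong H^{\ast}(S^{m}\times S^{n})$
of~\cite{BT2}; see Remark~\ref{hyp}. The following lemma takes the place
of~\cite[Lemmas 2.2 and 2.3]{BT1}.

\begin{lemma}
\label{threecell}
If~\eqref{cup} holds, then the product of $\Omega\alpha$ and $\Omega\beta$ is a
homotopy equivalence $\Omega S^{m}\times\Omega S^{n}\to\Omega D$.
\end{lemma}

\begin{proof}
Let $P$ be the homotopy pullback of $\alpha$ and $\beta$. There is an exact sequence
\[\cdots\longrightarrow\pi_{k}(P)\longrightarrow\pi_{k}(S^{m})\oplus\pi_{k}(S^{n})
  \xrightarrow{\ \alpha_{\ast}-\beta_{\ast}\ }\pi_{k}(D)\longrightarrow
  \pi_{k-1}(P)\longrightarrow\cdots.\]
The map in the statement induces $\alpha_{\ast}+\beta_{\ast}$ on homotopy groups, so it
is enough to show that $P$ is contractible. By exactness $P$ is path-connected and
$\pi_{1}(P)$ is a quotient of the abelian group $\pi_{2}(D)$. It is therefore enough to
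show that $P$ has the cohomology of a point over every field $\mathbb{F}$.

Let $R=H^{\ast}(D;\mathbb{F})$. As $D$, $S^{m}$ and $S^{n}$ are simply-connected and of
finite type, the Eilenberg--Moore spectral sequence~\cite{EM} converges to
$H^{\ast}(P;\mathbb{F})$ from
\[E_{2}=\mathrm{Tor}_{R}\bigl(H^{\ast}(S^{m};\mathbb{F}),
  H^{\ast}(S^{n};\mathbb{F})\bigr).\]
By symmetry assume that $y^{2}=0$. Since $R$ has basis $1,x,y,xy$, the complex
$\cdots\xrightarrow{y}R\xrightarrow{y}R$ is a free resolution of
$R/(y)=H^{\ast}(S^{m};\mathbb{F})$. Tensoring with
$H^{\ast}(S^{n};\mathbb{F})=\mathbb{F}[y]/(y^{2})$ gives the complex
\[\cdots\xrightarrow{\ y\ }\mathbb{F}[y]/(y^{2})\xrightarrow{\ y\ }
  \mathbb{F}[y]/(y^{2}),\]
whose homology is $\mathbb{F}$ in bidegree $(0,0)$. Hence
$H^{\ast}(P;\mathbb{F})=\mathbb{F}$.
\end{proof}

Put $W=\Omega S^{m}\times\Omega S^{n}$. Let $\bar{s}\colon W\to\Omega Y$ be the product
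of the looped inclusions of the two spheres, and let $s=\Omega j\circ\bar{s}$. Write
$\bar{\gamma}$ and $\gamma$ for their adjoints.

\begin{theorem}[Beben and Theriault]
\label{cell}
If~\eqref{cup} holds, then:
\begin{itemize}
\item[(a)] $\Omega q\circ s\colon W\to\Omega D$ is a homotopy equivalence;
\item[(b)] there is a homotopy fibration
  \[(\Sigma W\wedge X)\vee\Sigma X\xrightarrow{\ [\gamma,f]\perp f\ }Y'
    \xrightarrow{\ q\ }D;\]
\item[(c)] $\Omega Y'\simeq\Omega S^{m}\times\Omega S^{n}\times
  \Omega((\Omega S^{m}\times\Omega S^{n})\ltimes\Sigma X)$;
\item[(d)] $\Omega j$ has a right homotopy inverse $s'\colon\Omega Y'\to\Omega Y$;
\item[(e)] if $\gamma'$ is the adjoint of $s'$, there is a homotopy fibration
  \[(\Sigma\Omega Y'\wedge S^{m+n-2})\vee S^{m+n-1}
    \xrightarrow{\ [\gamma',g]\perp g\ }Y\xrightarrow{\ j\ }Y'.\]
\end{itemize}
\end{theorem}

\begin{proof}
Part~(a) is Lemma~\ref{threecell}. Corollary~\ref{special} therefore applies to
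$\Sigma X\xrightarrow{f}Y'\xrightarrow{q}D$. It gives~(b), and shows that the product
of $s$ and $\Omega([\gamma,f]\perp f)$ is a homotopy equivalence onto $\Omega Y'$,
which gives~(c). This equivalence lifts through the $H$-map $\Omega j$, because
$s=\Omega j\circ\bar{s}$ and
$[\gamma,f]\perp f\simeq j\circ([\bar{\gamma},\bar{f}]\perp\bar{f})$. This proves~(d).
Part~(e) is Corollary~\ref{special} for
$S^{m+n-1}\xrightarrow{g}Y\xrightarrow{j}Y'$ and $s'$.
\end{proof}

The idea of lifting the decomposition in order to obtain~(d) is from~\cite{BT2}, where
it is carried out with the help of a second fibration over $D$. The next two remarks
compare the statements.

\begin{remark}
\label{hyp}
Suppose that $H^{\ast}(D)\cong H^{\ast}(S^{m}\times S^{n})$ as graded rings. If
$m\neq n$, then $xy$ is a generator and $x^{2}=y^{2}=0$. If $m=n$, the same holds after
changing the wedge decomposition of $Y$ by a self-equivalence of $S^{n}\vee S^{n}$,
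since these realize all of $GL_{2}(\mathbb{Z})$. Parts (c), (d) and (e) do not depend
on the decomposition. For~(a) it does have to be chosen suitably. Indeed, if
$D=S^{2}\times S^{2}$ and $\alpha,\beta$ are the basis $(1,1),(1,2)$ of $\pi_{2}(D)$,
then the image of $\alpha_{\ast}+\beta_{\ast}$ in $\pi_{3}(D)=\mathbb{Z}^{2}$ is spanned
by $(1,1)$ and $(1,4)$ and has index~$3$.
\end{remark}

\begin{remark}
The map $\bar{s}$ comes from the standard right homotopy inverse of $\Omega i$, where
$i\colon S^{m}\vee S^{n}\to S^{m}\times S^{n}$ is the inclusion. When $x^{2}=y^{2}=0$,
any other right homotopy inverse $t$ serves as well. To see this, note that
$[\alpha,\beta]$ has finite order. If $m\neq n$, then $\pi_{m+n-1}(D)$ is finite by
Lemma~\ref{threecell}. If $m=n$, the top cell of $D$ is attached by plus or minus the
Whitehead product of the inclusions, together with classes of Hopf invariant zero on
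the two spheres, and those classes have finite order. Since
$H_{\ast}(\Omega D;\mathbb{Z})$ is torsion-free, the map to it from the tensor algebra
$H_{\ast}(\Omega(S^{m}\vee S^{n});\mathbb{Z})=T(u,v)$ kills $[u,v]$, and so factors
through $(\Omega i)_{\ast}$. Thus the map $W\to\Omega D$ defined by $t$ induces the
same homology isomorphism for every $t$. Both spaces are connected $H$-spaces, so~(a)
holds, and the rest of the proof is unchanged.
\end{remark}

\begin{example}
Let $M$ be an $(n-1)$-connected Poincar\'{e} Duality complex of dimension $2n$, where
$n\geq 2$. Suppose that some nonzero $y\in H^{n}(M;\mathbb{Z})$ has square zero, as is
automatic when $n$ is odd and $H^{n}(M;\mathbb{Z})\neq 0$. Take $y$ indivisible and use
duality to choose $x$ so that $xy$ is a generator. The cup product form is unimodular
on the span of $x$ and $y$, so they extend to a basis. Realizing the dual basis by
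spheres gives $M\simeq(S^{n}\vee S^{n}\vee\Sigma X)\cup e^{2n}$
satisfying~\eqref{cup}, and Theorem~\ref{cell} applies. If the form is definite, then
neither~\eqref{cup} nor the ring isomorphism in Remark~\ref{hyp} can hold, and no claim
is made here.
\end{example}

\begin{example}
Let $M$ be an $(n-1)$-connected Poincar\'{e} Duality complex of dimension $2n+1$, where
$n\geq 2$ and $H^{n}(M;\mathbb{Z})\neq 0$. Below its top cell, $M$ is a wedge of copies
of $S^{n}$ and $S^{n+1}$ and of Moore spaces. By duality, the spheres can be chosen so
that the classes $x$ and $y$ dual to one $S^{n}$ and one $S^{n+1}$ multiply to a
generator. For degree reasons $y^{2}=0$. Theorem~\ref{cell} therefore decomposes
$\Omega M$ and identifies the homotopy fibre of the inclusion of the $2n$-skeleton.
\end{example}

\end{document}
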